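\documentclass[11pt, oneside, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PG}{PG}

\title{A short proof of the Erd\H{o}s-Ko-Rado theorem for chambers of $\PG(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Heering determined the largest sets of pairwise non-opposite chambers of $\PG(4,q)$ for $q\geq 749$ and bounded the size of all other maximal such sets. We give a short, self-contained proof of his theorem, with smaller bounds and with $581$ in place of $749$. The main step is a single double count, and no classification of sets of line-plane flags is needed.
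\end{abstract}

\noindent\textbf{Keywords:} Erd\H{o}s-Ko-Rado problem, Kneser graph, chamber, independence number\\
\textbf{MSC (2020):} 05B25, 05C69, 51E20

\section{Introduction}

A \emph{chamber} of $\PG(4,q)$ is a tuple $(P,\ell,\pi,S)$ of a point, a line, a plane and a solid with $P\in\ell\subset\pi\subset S$. Two chambers are \emph{opposite} if the point of each misses the solid of the other and the line of each misses the plane of the other. Oppositeness is the adjacency relation of the \emph{Kneser graph} $\Gamma_4$ on these chambers, and there is an analogous graph $\Gamma_d$ for $\PG(d,q)$. To find the largest independent sets of $\Gamma_d$ is a problem of Erd\H{o}s-Ko-Rado type \cite{EKR}.

For odd $d$, an eigenvalue bound gives the independence number \cite{DMM}, and the sets that attain it are known for large $q$ \cite{HLM}. Much more is known for $d=3$, see \cite{Metsch,HM}. For $d=4$ the eigenvalue bound has order $q^{15/2}$, whereas the true order is $q^7$, as Heering showed.

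\begin{theorem}[{\cite[Theorem 1.1]{Heering}}]\label{T: Heering}
Put
\begin{align*}
\alpha&:=(q^2+q+1)(q^3+2q^2+q+1)(q+1)^2,\\
\beta&:=q^7+4q^6+133q^5+290q^4+261q^3+195q^2+75q+36,\\
\gamma&:=750q^6+2379q^5+3914q^4+3910q^3+2755q^2+1225q+473.
\end{align*}
Every maximal independent set $M$ of $\Gamma_4$ satisfies $|M|=\alpha$ or $|M|\leq\max\{\beta,\gamma\}$. For $q\geq 749$, the independence number of $\Gamma_4$ is $\alpha$, and the only maximal independent sets with more than $\max\{\beta,\gamma\}$ chambers are those of Example \ref{E: largest}.
\end{theorem}

The proof in \cite{Heering} relies on Blokhuis and Brouwer's classification of the largest sets of pairwise non-opposite line-plane flags \cite{BB}, and on its stability version \cite{DMW}. It sorts the line-plane flags of $M$ into five classes by weight and bounds the classes through a series of nested case distinctions. We prove the following slightly stronger theorem using only elementary projective geometry. Throughout, $\theta_n:=q^n+\dots+q+1$, and
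$$z:=\theta_1\theta_2\theta_3=q^6+3q^5+5q^4+6q^3+5q^2+3q+1$$
is the number of chambers of $\PG(3,q)$.

\begin{theorem}\label{T: main}
For every prime power $q$, a maximal independent set of $\Gamma_4$ is one of the sets of size $\alpha$ in Example \ref{E: largest}, or it has at most $\max\{\beta',\gamma'\}$ chambers, where
$$\beta':=(q+1)z+27q^2(q+1)^3\qquad\text{and}\qquad\gamma':=582z.$$
For $q\geq 581$, the independence number of $\Gamma_4$ is $\alpha$.
\end{theorem}

This contains Theorem \ref{T: Heering}, because for all $q$ we have
\begin{align*}
\beta'&=q^7+4q^6+35q^5+92q^4+92q^3+35q^2+4q+1<\beta,\\
\gamma-\gamma'&=168q^6+633q^5+1004q^4+418q^3-155q^2-521q-109>0.
\end{align*}

The proof runs as follows. Call a subspace heavy if all chambers through it are in $M$. If many lines or many planes are heavy, then up to duality $M$ is a cone over an independent set of $\Gamma_3$. Otherwise few chambers contain a heavy subspace, and we discard them. There are only four reasons for two chambers not to be opposite. So among the remaining chambers, at least one sixteenth of all quadruples $(C,D,D',D'')$ are such that $C$ is non-opposite to $D$, $D'$ and $D''$ \emph{for the same reason}. These quadruples are easy to count, since one only needs to know how many solids contain three points and how many planes meet three lines. In particular, different reasons never have to be combined, and this is what removes the case analysis. The same count with triples handles $\Gamma_3$.

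Several ingredients come from earlier work. The division of subspaces into heavy and light ones and the count in Lemma \ref{L: weight} follow Heering, Lansdown and Metsch \cite{HLM}; related notions appear in \cite{BB,HM}. Heering's recent paper \cite{Heering2} on $(n-1,n)$-flags of $\PG(2n,q)$ contains counterparts of Lemmas \ref{L: heavy} and \ref{L: cone} for such flags, and an asymptotic counterpart of Lemma \ref{L: three lines} for pairwise skew subspaces. Counting stars by convexity is the method of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Our contribution is to apply it to the reasons for non-oppositeness, in Propositions \ref{P: dimension three} and \ref{P: light part}.

\section{Preliminaries}

Let $d\in\{3,4\}$. We write a chamber of $\PG(d,q)$ as $C=(C_0,\dots,C_{d-1})$, where $C_i$ has projective dimension $i$. Chambers $C$ and $D$ are opposite, that is adjacent in $\Gamma_d$, if $C_i\cap D_{d-1-i}=\emptyset$ for all $i$. This relation is preserved by duality, and no chamber is opposite to itself. We use the familiar fact that lines which meet pairwise are concurrent or coplanar.

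\subsection{Weight of a subspace}

In this subsection $M$ is a maximal independent set of $\Gamma_d$.

\begin{notation}
Let $U$ be a subspace of dimension $i$, where $0\leq i\leq d-1$. A chamber $C$ is a chamber \emph{through} $U$ if $C_i=U$. The \emph{weight} of $U$ is the number of chambers of $M$ through $U$. We call $U$ \emph{heavy} if all chambers through $U$ belong to $M$, and \emph{light} otherwise. The \emph{light part} of $M$ is the set of chambers of $M$ that consist of light subspaces only.
\end{notation}

\begin{lemma}\label{L: weight}
An $i$-dimensional subspace $U$ is heavy if and only if it meets $D_{d-1-i}$ for every $D\in M$. If $U$ is light, its weight is at most the number in the last column below.
\begin{center}
\upshape
\begin{tabular}{c|c|c|l}
$d$ & $U$ & chambers through $U$ & bound\\ \hline
$3$ & point, plane & $\theta_1\theta_2$ & $\theta_1\theta_2-q^3=2q^2+2q+1$\\
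$3$ & line & $\theta_1^2$ & $\theta_1^2-q^2=2q+1$\\
$4$ & point, solid & $z$ & $u:=z-q^6$\\
$4$ & line, plane & $\theta_1^2\theta_2$ & $w:=\theta_1^2\theta_2-q^4$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
If $U$ meets $D_{d-1-i}$ for every $D\in M$, then no chamber through $U$ has a neighbour in $M$, so $U$ is heavy by maximality.

Now let $D\in M$ with $U\cap D_{d-1-i}=\emptyset$. We build the chambers $C$ through $U$ that are opposite to $D$, working downwards and upwards from $C_i=U$. If $C_j$ misses $D_{d-1-j}$ and $j\geq1$, then $C_j\cap D_{d-j}$ is a point, and $C_{j-1}$ can be any of the $q^j$ hyperplanes of $C_j$ that miss this point. Dually, the step from $C_j$ to $C_{j+1}$ can be made in $q^{d-1-j}$ ways. In the four rows of the table this gives $q^3$, $q^2$, $q^6$ and $q^4$ chambers, none of which is in $M$.
\end{proof}

Consequently the last column bounds the number of chambers of the light part through \emph{any} subspace of the given dimension. Explicitly,
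$$u=3q^5+5q^4+6q^3+5q^2+3q+1,\qquad w=3q^3+4q^2+3q+1.$$

\begin{lemma}\label{L: heavy}
\begin{itemize}
\item[a)] At most one point and at most one hyperplane are heavy. The heavy lines are concurrent or coplanar.
\item[b)] If a point $P_0$ is on more than $\theta_{d-2}$ heavy lines, then $P_0\in D_{d-2}$ for all $D\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Suppose that $U$ and $U'$ are disjoint heavy subspaces. Extend $U'$ to a complement $W$ of $U$. A chamber through $U'$ and $W$ is in $M$, so $U$ meets $W$ by Lemma \ref{L: weight}, a contradiction. Hence any two heavy subspaces meet. This proves the claims on points and lines, and the claim on hyperplanes is dual.

b) The subspace $D_{d-2}$ meets every heavy line. If it does not contain $P_0$, it meets only $\theta_{d-2}$ lines on $P_0$.
\end{proof}

\subsection{Two counting lemmas}

Let $X$ be an independent set of $\Gamma_d$. A \emph{star of type $i$} in $X$ is a tuple $(C,D^1,\dots,D^{d-1})\in X^d$, repetitions allowed, such that $C_{d-1-i}$ meets each of $D^1_i,\dots,D^{d-1}_i$. Let $s_i$ be the number of these stars. Duality exchanges the types $i$ and $d-1-i$.

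\begin{lemma}\label{L: stars}
We have $|X|^d\leq d^{\,d-2}(s_0+\dots+s_{d-1})$.
\end{lemma}

\begin{proof}
For $C\in X$ let $a_i(C)$ be the number of $D\in X$ such that $C_{d-1-i}$ meets $D_i$. As $X$ is independent, $\sum_i a_i(C)\geq|X|$. By convexity,
\[
\sum_{i=0}^{d-1}s_i=\sum_{C\in X}\sum_{i=0}^{d-1}a_i(C)^{d-1}\geq|X|\cdot d\left(\frac{|X|}{d}\right)^{d-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L: three lines}
Let $\ell_1,\ell_2,\ell_3$ be distinct lines of $\PG(4,q)$, with $\ell_1$ and $\ell_2$ skew. Then at most $w$ planes meet all three.
\end{lemma}

\begin{proof}
Call the $(q+1)^2$ lines that meet $\ell_1$ and $\ell_2$ transversals. A point of $\ell_1\cup\ell_2$ is on $q+1$ transversals, and any other point is on at most one. If $\ell_3$ is a transversal, it therefore meets exactly $2q+1$ transversals, itself included. If not, it has at most one point in $\ell_1\cup\ell_2$ and meets at most $(q+1)+q$ transversals.

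Every plane in question contains a transversal. A transversal lies in $q^2+q+1$ planes, and if it misses $\ell_3$, then only $q+1$ of them meet $\ell_3$. So there are at most $(q+1)^3+(2q+1)q^2=w$ such planes.
\end{proof}

\subsection{Cones in $\PG(4,q)$}

Fix a point $P_0$ of $\PG(4,q)$, and identify the quotient space at $P_0$ with $\PG(3,q)$. A chamber $C=(P,\ell,\pi,S)$ with $P_0\in\pi\setminus\ell$ has an image $\overline C:=(\langle P_0,P\rangle,\pi,S)$, which is a chamber of the quotient. For a set $N$ of chambers of the quotient, the \emph{cone} $K(N)$ consists of all chambers with $P_0\in\ell$, and of all chambers $C$ with $P_0\in\pi\setminus\ell$ and $\overline C\in N$.

\begin{lemma}\label{L: cone}
\begin{itemize}
\item[a)] If $N$ is independent in $\Gamma_3$, then $K(N)$ is independent in $\Gamma_4$, and $|K(N)|=\theta_1z+q^2|N|$.
\item[b)] If $M$ is a maximal independent set of $\Gamma_4$ and $P_0$ lies in the plane of every chamber of $M$, then $M=K(N)$ for a maximal independent set $N$ of $\Gamma_3$.
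\end{itemize}
\end{lemma}

\begin{proof}
Let $C=(P,\ell,\pi,S)$ and $C'=(P',\ell',\pi',S')$ be chambers with $P_0\in\pi\cap\pi'$. If $P_0$ is on $\ell$ or $\ell'$, they are not opposite. Assume that it is on neither. Then $P\in S'$ if and only if $\langle P_0,P\rangle\subseteq S'$, and $\ell$ meets $\pi'$ if and only if $\pi$ and $\pi'$ share a line on $P_0$. The same holds with $C$ and $C'$ exchanged. Hence $C$ and $C'$ are opposite if and only if their images are.

a) Independence follows from what we just showed. There are $\theta_3\cdot\theta_1^2\theta_2=\theta_1z$ chambers with $P_0\in\ell$. A chamber $(g,\pi,S)$ of the quotient has $q^2$ preimages, since $\ell$ is any line of $\pi$ not on $P_0$, and then $P=g\cap\ell$.

b) The images of the chambers of $M$ with $P_0\notin\ell$ form an independent set. Extend it to a maximal one, $N$. Then $M\subseteq K(N)$, and equality holds because $M$ is maximal.
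\end{proof}

\section{Maximal independent sets of $\Gamma_4$}

For a point or plane $x$ of $\PG(3,q)$, let $N(x)$ be the set of the $\theta_1^2\theta_2$ chambers whose line is incident with $x$. These lines meet pairwise, so $N(x)$ is independent in $\Gamma_3$. The extremal sets of \cite[Example 3.1]{Heering} are the cones over these sets and their duals.

\begin{example}\label{E: largest}
Fix a chamber $(P_0,\ell_0,\pi_0,S_0)$ of $\PG(4,q)$. Each of the following conditions defines a set of chambers $(P,\ell,\pi,S)$.
\begin{itemize}
\item[a)] $P_0\in\ell$, or $P_0\in\pi\subseteq S_0$.
\item[b)] $P_0\in\ell$, or $\ell_0\subseteq\pi$.
\item[c)] $\pi\subseteq S_0$, or $P_0\in\ell\subseteq S_0$.
\item[d)] $\pi\subseteq S_0$, or $\ell\subseteq\pi_0$.
\end{itemize}
The first two sets are $K(N(S_0))$ and $K(N(\ell_0))$, and the last two are dual to them. By Lemma \ref{L: cone}, all four are independent and have $\theta_1z+q^2\theta_1^2\theta_2=\alpha$ elements.
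\end{example}

\begin{prop}\label{P: cases}
A maximal independent set $M$ of $\Gamma_4$ satisfies at least one of the following.
\begin{itemize}
\item[A:] Up to duality, $M$ is a cone over a maximal independent set of $\Gamma_3$.
\item[B:] At most $6z$ chambers of $M$ lie outside its light part.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that more than $\theta_2$ lines are heavy. They do not fit into a plane, so by Lemma \ref{L: heavy} they share a point, and this point lies in the plane of every chamber of $M$. Lemma \ref{L: cone} gives A. Dually, A holds if more than $\theta_2$ planes are heavy.

Otherwise at most one point, one solid, $\theta_2$ lines and $\theta_2$ planes are heavy. The number of chambers through these subspaces is at most $2z+2\theta_1^2\theta_2^2$, which is at most $6z$ because $\theta_1\theta_2\leq2\theta_3$.
\end{proof}

\subsection{Bound in Case A}

A result of the following kind is due to Metsch \cite{Metsch}, and the sharp bound was found in \cite{HM}. Lemma \ref{L: stars} gives a quick proof of as much as we need.

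\begin{prop}\label{P: dimension three}
If $N$ is a maximal independent set of $\Gamma_3$, then $N=N(x)$ for a point or plane $x$, or $|N|\leq27\theta_1^3$.
\end{prop}

\begin{proof}
Suppose that more than $\theta_1$ lines are heavy. By Lemma \ref{L: heavy} and duality we may assume that they share a point $x$, and then $N\subseteq N(x)$ by the same lemma. Maximality gives $N=N(x)$.

Otherwise at most $2\theta_1\theta_2+\theta_1^3\leq3\theta_1^3$ chambers of $N$ lie outside its light part $X$. We count the stars $(C,D,D')$ in $X$, using Lemma \ref{L: weight}.

\emph{Types $0$ and $2$.} At most $(2q^2+2q+1)|X|^2$ triples $(C,D,D')$ have $D_0=D'_0$. If $D_0\neq D'_0$, the plane of $C$ in a star of type $0$ is one of the $q+1$ planes on both points. Thus
$$s_0\leq(q+2)(2q^2+2q+1)|X|^2\leq2\theta_1^3|X|^2,$$
and dually the same bound holds for $s_2$.

\emph{Type $1$.} At most $(2q+1)|X|^2$ triples have $D_1=D'_1$. Two distinct lines are both met by at most $2\theta_2$ lines: by $\theta_1^2$ lines if they are skew, and otherwise by the lines on their common point or in their common plane. Thus
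$$s_1\leq(2\theta_2+1)(2q+1)|X|^2\leq4\theta_1^3|X|^2.$$

Lemma \ref{L: stars} yields $|X|\leq3(2+4+2)\theta_1^3=24\theta_1^3$, so $|N|\leq27\theta_1^3$.
\end{proof}

\subsection{Bound in Case B}

\begin{prop}\label{P: light part}
The light part $X$ of a maximal independent set of $\Gamma_4$ has at most $576z$ chambers.
\end{prop}

\begin{proof}
By Lemma \ref{L: weight}, $X$ has at most $u$ chambers through any point or solid, and at most $w$ through any line or plane. We count the stars $(C,D,D',D'')$ in $X$ by choosing the triple $(D,D',D'')$ first. For each type we set aside some degenerate triples, for which we allow all $|X|$ choices of $C$.

\emph{Types $0$ and $3$.} Call a triple degenerate if its three points do not span a plane. Then $D'_0=D_0$, or these two points span a line and $D''_0$ is one of its $q+1$ points. So at most $(q+2)u|X|^2$ triples are degenerate. For any other triple, $q+1$ solids contain the three points, which leaves at most $(q+1)u$ choices for $C$. Thus
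$$s_0\leq(2q+3)u|X|^3,$$
and dually the same bound holds for $s_3$.

\emph{Types $1$ and $2$.} Call a triple degenerate if two of its three lines coincide, or if its lines are distinct and meet pairwise. There are at most $3w|X|^2$ triples of the first kind. In a triple of the second kind, $D''_1$ contains the point $D_1\cap D'_1$ or lies in the plane $\langle D_1,D'_1\rangle$. There are $\theta_3+q^2$ such lines, two of which are $D_1$ and $D'_1$. So in total at most $(\theta_3+q^2+1)w|X|^2$ triples are degenerate. For any other triple, at most $w$ planes meet the three lines by Lemma \ref{L: three lines}, which leaves at most $w^2$ choices for $C$. Thus
$$s_1\leq(\theta_3+q^2+1+w)w|X|^3=(4q^3+6q^2+4q+3)w|X|^3,$$
and dually the same bound holds for $s_2$.

Comparing coefficients, we see that
\begin{multline*}
(2q+3)u+(4q^3+6q^2+4q+3)w\\
=18q^6+53q^5+75q^4+75q^3+51q^2+24q+6\leq18z.
\end{multline*}
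Lemma \ref{L: stars} now yields $|X|^4\leq16\cdot2\cdot18z|X|^3$, that is $|X|\leq576z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Let $M$ be a maximal independent set of $\Gamma_4$ and apply Proposition \ref{P: cases}. In Case A, Proposition \ref{P: dimension three} and Lemma \ref{L: cone} show that $M$ is as in Example \ref{E: largest} or that $|M|\leq\theta_1z+27q^2\theta_1^3=\beta'$. In Case B, Proposition \ref{P: light part} gives $|M|\leq6z+576z=\gamma'$.

If $q\geq581$, then $\theta_2>27\theta_1$ and $\theta_1\geq582$. Hence $\alpha=\theta_1z+q^2\theta_1^2\theta_2$ exceeds both $\beta'$ and $\gamma'$. Since Example \ref{E: largest} provides independent sets of size $\alpha$, this is the independence number.
\end{proof}

\end{document}
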